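# Clique factors in random subsets of regular graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Wei and Yang proved that, for large $n$, a proportion at least $(40r^2)^{-r}$ of the vertex subsets of any $((r-1)n+1)$-regular graph on $rn$ vertices induce a graph with a $K_r$-factor. We give a short proof that uses only the theorems of Hajnal–Szemerédi, Hall and Tutte–Berge, together with basic convexity and probability. It improves the proportion to $(10\sqrt r)^{-r}$, which is optimal apart from the number $10$.

## 1. Introduction

A *$K_r$-factor* of a graph is a partition of its vertex set into $r$-cliques. Draganić, Keevash and Müyesser [3] conjectured that in every $((r-1)n+1)$-regular graph on $rn$ vertices, a proportion at least $c(r)>0$ of the vertex subsets induce a graph with a $K_r$-factor. The case $r=2$ follows from their theorem on Hamiltonian subsets.

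Sun, Wei and Yang [8] proved the conjecture for large $n$, with $c=(40r^2)^{-r}$. They also observed that for $r\ge3$ the optimal constant is smaller than the value $1/r^2$ suggested in [3]. To my knowledge, theirs is the only previous proof for general $r$. We prove their theorem with a better constant.

**Theorem 1.** *Let $r\ge2$, let $n$ be sufficiently large, and let $G$ be an $((r-1)n+1)$-regular graph on $rn$ vertices. Then $G[S]$ has a $K_r$-factor for at least $(10\sqrt r)^{-r}\,2^{rn}$ sets $S\subseteq V(G)$.*

Sections 2 and 3 contain the proof. Section 4, which the proof does not need, shows that $(10\sqrt r)^{-r}$ cannot be replaced by $(\sqrt r/2)^{-r}$.

### What is new

We keep the general plan of [3, 8]: locate the large sparse sets, find matchings inside them, and use the matchings to correct the random imbalance between the sets.

The proof in [8] relies on the Frieze–Kannan regularity lemma, the multipartite Hajnal–Szemerédi theorem, a supersaturation lemma, and the main theorem of [3]. It also relies on a stability theorem of Gan, Han and Hu [4], whose proof uses Szemerédi's regularity lemma and the hypergraph matching theory of [6]. We assume none of these results. The main simplifications are as follows.

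1. **One event.** The non-extremal case and the three extremal cases of [8] become the single event that an asymptotically Gaussian vector lies in a simplex. One double count shows that the simplex is large enough.
2. **One greedy step.** We extend each unit of surplus to an $(r+1)$-clique and then return one vertex to a part that is too small. Together with Hall's theorem, this replaces the cleaning, divisibility, contraction and rebalancing steps of [8].
3. **No parity analysis.** When a parity obstruction is possible, we leave one vertex uncovered and remove it at the end by counting.
4. **A short proof of stability.** We choose a reserve of absorbing cliques with uniform vertex marginals. The ordinary Hajnal–Szemerédi theorem then covers almost all of the remaining graph.

### Notation and tools

We write $e(Y)$ for the number of edges inside $Y$. **Every vertex counts as a non-neighbour of itself**, and $\overline N(v)$ is the set of non-neighbours of $v$. The hypothesis of Theorem 1 thus says that $|\overline N(v)|=n-1$ for all $v$. We use three classical facts.

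- **Hajnal–Szemerédi** ([5]; see [2] for a short proof). If every vertex of a graph has at most $k$ non-neighbours, then the vertex set can be partitioned into $k$ cliques whose sizes differ by at most one.
- **Hall.** A bipartite graph with $m$ vertices on each side and minimum degree at least $m/2$ has a perfect matching.
- **Tutte–Berge.** A graph on $2m+1$ vertices without $m$ disjoint edges has a vertex set $T$ whose deletion leaves at least $|T|+3$ components.

We also need the following lemma. For $q\ge3$ it is the stability theorem that [8] quotes from [4]. We prove it in full in Section 3.

**Lemma 2.** *Fix $q\ge2$ and $0<\gamma<1$, and let $m\to\infty$. Let $F$ be a graph on $qm$ vertices if $q\ge3$, and on $2m+1$ vertices if $q=2$. Suppose that every vertex has at most $m+o(m)$ non-neighbours, and that every set of at least $(1-\gamma)m$ vertices spans at least $\gamma m^2$ edges. Then, for large $m$, the graph $F$ contains $m$ disjoint $q$-cliques.*

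## 2. Proof of Theorem 1

Fix $r$, and suppose that there is a sequence of counterexamples $G$ with $n\to\infty$. Asymptotic notation refers to this sequence and is uniform over the vertices and sets considered. We may pass to subsequences, and we always take $n$ large.

### Step 1. The partition

Let $s\in\{0,\dots,r\}$ be the largest number such that, along some subsequence, $G$ has disjoint $n$-sets $U_1,\dots,U_s$, each spanning $o(n^2)$ edges. Pass to this subsequence. Put $q=r-s$, and let $U_0$ be the set of the remaining $qn$ vertices. Adding $o(n)$ vertices to a set adds only $o(n^2)$ edges, so the maximality of $s$ gives:

> $(*)$ Along no subsequence does $U_0$ contain a set of $n-o(n)$ vertices spanning $o(n^2)$ edges.

For $1\le i\le s$, the number of non-adjacent pairs between $U_i$ and its complement is
$$n(n-1)-\bigl(n^2-2e(U_i)\bigr)=o(n^2).$$
Hence there is a set $X$ of $o(n)$ vertices such that, for $0\le i\le s$, every vertex of $U_i\setminus X$ has $o(n)$ non-neighbours outside $U_i$. Such a vertex has $n-o(n)$ non-neighbours inside $U_i$. In particular $q\ne1$, since otherwise $U_0$ itself would violate $(*)$.

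For $1\le i\le s$, let
$$A_i=\{v\in V(G): v\text{ has at most }n/20\text{ neighbours in }U_i\}.$$
A vertex of $A_i$ has at most $n/20$ non-neighbours outside $U_i$, so these sets are disjoint. Let $A_0$ consist of all other vertices. Then $A_i\setminus X=U_i\setminus X$ for $0\le i\le s$.

### Step 2. The matchings

For $1\le i\le s$, fix a maximal matching $M_i$ of $G[A_i]$, and put
$$k_i=|A_i|-n,\qquad \sigma_i=\frac{|M_i|}{5}-\frac{k_i}{2}.$$

**Claim A.** *Every $\sigma_i$ is non-negative. If $s=r$, then $\sum_i\sigma_i\ge\sqrt{r(n-1)}/10$.*

*Proof.* All degrees in $G[A_i]$ lie between $k_i$ and $n/10$, and every edge of $G[A_i]$ meets $V(M_i)$. So if $k_i>0$, then
$$nk_i/2\le e(A_i)\le 2|M_i|\cdot n/10.$$
This proves the first assertion.

Now let $s=r$, and put $C=A_0\cup V(M_1)\cup\dots\cup V(M_r)$. Since $\sum_i k_i=-|A_0|$, we have $\sum_i\sigma_i\ge|C|/10$. Each set $I_i=A_i\setminus C$ is independent. Thus $|I_i|\le n-1$, and each vertex of $I_i$ has at most $n-1-|I_i|$ non-neighbours in $C$. Counting the non-adjacent pairs between $C$ and its complement gives
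$$|C|\,(n-1-|C|)\le\sum_{i=1}^r (n-1)(n-1-|I_i|)=(n-1)(|C|-r).$$
Hence $|C|^2\ge r(n-1)$. ∎

### Step 3. Tiling a good set

Let $b=1$ if $q=2$, and $b=0$ otherwise. This is the number of vertices that we shall leave uncovered. For $S\subseteq V(G)$, put $m=(|S|-b)/r$. Define the *parts* $S_i=A_i\cap S$ and their *surpluses*
$$d_0=|S_0|-qm-b,\qquad d_i=|S_i|-m\quad(1\le i\le s).$$
The surpluses sum to zero. Call $S$ *good* if:

- **(G1)** $m$ is an integer;
- **(G2)** $S$ contains at least $d_i$ edges of $M_i$, for $1\le i\le s$;
- **(G3)** $|Y\cap S|=|Y|/2\pm n^{2/3}$ and $e(Y\cap S)=e(Y)/4\pm n^{5/3}$ for every set $Y$ of the form $A_i$ or $A_i\cap\overline N(v)$, where $0\le i\le s$ and $v\in V(G)$.

**Claim B.** *If $S$ is good, then $G[S]$ contains $m$ disjoint $r$-cliques.*

*Proof.* By Step 1 and (G3), we have $m=n/2+o(n)$ and $d_i=o(n)$ for all $i$. Moreover, $G[S]$ has the following properties.

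- **(a)** Every vertex has at most $m+o(n)$ non-neighbours. A vertex not in $X$ has $o(n)$ non-neighbours outside its own part.
- **(b)** For $i\ge1$, a vertex in $S_i$ has at most $m/20+o(n)$ non-neighbours outside $S_i$, and a vertex outside $S_i$ has at least $m/20-o(n)$ neighbours in $S_i$.
- **(c)** For some constant $\gamma>0$, every set of at least $(1-\gamma)m$ vertices of $S_0$ spans at least $\gamma m^2$ edges.

Only (c) needs an argument. If it fails, then along a subsequence there are good sets $S$ and sets $I\subseteq S_0$ with $|I|\ge m-o(n)$ and $e(I)=o(n^2)$. Choose $v\in I$ with $o(n)$ neighbours in $I$, and let $Y=A_0\cap\overline N(v)$. The set $Y\cap S$ has at most $m+o(n)$ vertices and contains all but $o(n)$ vertices of $I$. So it differs from $I$ in $o(n)$ vertices. By (G3), $|Y|=n-o(n)$ and $e(Y)=o(n^2)$, and then $Y\setminus X$ contradicts $(*)$.

*The greedy step.* For each $i\ge1$ with $d_i>0$, use (G2) to choose $d_i$ disjoint edges in $S_i$. If $d_0>0$, choose $d_0$ vertices of $S_0$. Call these edges and vertices *heavy seeds*. Call each vertex of $X\cap S$ that lies in no heavy seed a *light seed*. There are $o(n)$ seeds in all.

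We extend the seeds, one after another, to disjoint cliques. Each clique will have $q$ vertices in $S_0$ and one in every other part, except that the clique of a heavy seed will have one additional vertex in the seed's part.

We add only vertices that lie in no seed and no earlier clique, which excludes $o(n)$ candidates. The added vertices are outside $X$, so by (a) each of them excludes only $o(n)$ candidates in the other parts. We can therefore fill the parts separately.

- *The part $S_0$, when the seed lies elsewhere.* By (b), the seed excludes at most $m/10+o(n)$ vertices of $S_0$. Each added vertex excludes at most $m+o(n)$. Since $|S_0|=qm+o(n)$, we can add $q$ vertices greedily.
- *The part $S_0$, when it contains the seed.* If $q=0$, then $d_0=|S_0|$, so the seed is heavy and nothing needs adding. If $q\ge2$, extend the seed greedily to a $(q-1)$-clique. At least $m-o(n)$ candidates remain, and by (c) they span an edge. Add one end of it for a light seed, and both ends for a heavy seed.
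- *A part $S_i$ with $i\ge1$.* If it contains the seed, nothing needs adding. Otherwise, by (b), the seed has at least $m/20-o(n)$ common neighbours in $S_i$, and we add one of them.

The heavy seeds have now become $(r+1)$-cliques, and their number is $\sum_{d_i>0}d_i=\sum_{d_j<0}|d_j|$. Each of them meets every part with negative surplus (note that $d_0\ge0$ if $q=0$). Delete one vertex from each, so that exactly $|d_j|$ of the deleted vertices lie in $S_j$ whenever $d_j<0$. No seed vertex is deleted, because heavy seeds lie in parts with positive surplus.

We obtain $t=o(n)$ disjoint $r$-cliques covering $X\cap S$. They use $qt+d_0$ vertices of $S_0$ and $t+d_i$ vertices of each other part $S_i$. With $m'=m-t$, the uncovered sets $S_i'\subseteq S_i\setminus X$ therefore satisfy
$$|S_0'|=qm'+b,\qquad |S_1'|=\dots=|S_s'|=m'.$$

*Completion.* By (a), (c) and Lemma 2, applied with $\gamma/2$, there are $m'$ disjoint $q$-cliques in $S_0'$. (If $q=0$, take $m'$ empty sets.)

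For $i=1,\dots,s$ in turn, form a bipartite graph by joining each of the $m'$ current cliques to its common neighbours in $S_i'$. By (a), this graph has minimum degree $m'-o(n)$. By Hall's theorem it has a perfect matching, which extends every clique by one vertex. At the end we have $m'$ further $r$-cliques, as required. ∎

### Step 4. Counting the good sets

Let $S$ be a uniformly random subset of $V(G)$. Condition (G3) involves $O(n)$ sets, and by the bounded differences inequality it fails for each with probability $\exp(-\Omega(n^{1/3}))$. So (G3) holds with probability $1-o(1)$.

Split $U_0$ arbitrarily into $n$-sets $U_{s+1},\dots,U_r$, and define
$$W_i=\frac{2}{\sqrt n}\Bigl(|U_i\cap S|-\frac{|S|}{r}\Bigr)\qquad(1\le i\le r).$$
By the central limit theorem, $W=(W_1,\dots,W_r)$ converges in distribution to the standard Gaussian measure on the hyperplane $\Pi=\{w\in\mathbb R^r:\sum_i w_i=0\}$.

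The residue of $|S|$ modulo $r$ is asymptotically uniform and asymptotically independent of $W$. To see this, expose $\lceil\log n\rceil$ fixed vertices last. They change $W$ by $o(1)$, and they make the residue asymptotically uniform whatever the other vertices do.

For $1\le i\le s$, the variable $|S_i|-|U_i\cap S|$ has mean $k_i/2$ and variance at most $|X|=o(n)$. The number $\nu_i$ of edges of $M_i$ inside $S$ has distribution $\operatorname{Bin}(|M_i|,1/4)$. By Chebyshev's inequality, with probability $1-o(1)$ we have
$$d_i=k_i/2+W_i\sqrt n/2+o(\sqrt n)\qquad\text{and}\qquad\nu_i\ge|M_i|/5-n^{1/3},$$
and hence
$$\nu_i-d_i\ \ge\ \sigma_i-W_i\sqrt n/2-o(\sqrt n).\tag{1}$$

Put $L=\sqrt r/5$. By Claim A, along a subsequence there are constants $a_1,\dots,a_r\ge0$ with sum $L$ such that $\sigma_i\ge(a_i-o(1))\sqrt n/2$ for $1\le i\le s$. Indeed, if $s<r$, take $a=(0,\dots,0,L)$. If $s=r$, take $a_i=L\lim\bigl(\sigma_i/\sum_j\sigma_j\bigr)$ along a subsequence on which these limits exist.

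By (1), $S$ is good with probability at least $p/r-o(1)$, where $p$ is the Gaussian measure of
$$\Delta(a)=\{w\in\Pi: w_i<a_i\text{ for all }i\}.$$
This is a simplex of volume $\sqrt r\,L^{r-1}/(r-1)!$. Its vertices are the points $a-L\mathbf e_j$, where $\mathbf e_j$ is the $j$th unit vector, and they have squared norm at most $2L^2$. Using $(r-1)!\le(r/2)^{r-1}$, we get
$$p\ \ge\ \frac{e^{-L^2}}{(2\pi)^{(r-1)/2}}\cdot\frac{\sqrt r\,L^{r-1}}{(r-1)!}\ \ge\ \frac{\sqrt r\,e^{-r/25}}{(40r)^{(r-1)/2}}\ \ge\ 6r\,(7\sqrt r)^{-r}.$$

### Step 5. Removing the spare vertex

If $b=0$, then every good set induces a graph with a $K_r$-factor, by Claim B.

If $b=1$, then a good set $S$ consists of $m$ disjoint $r$-cliques and one further vertex $v$. If one of these cliques contains $j$ non-neighbours of $v$, then at least $2-j$ of its vertices can be replaced by $v$. Summing over the cliques and using (a), we find at least $2m-(m+o(n))=n/2-o(n)$ vertices $u$ such that $G[S\setminus\{u\}]$ has a $K_r$-factor. Each set $S\setminus\{u\}$ arises from at most $rn$ sets $S$.

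In both cases, the proportion of subsets inducing a graph with a $K_r$-factor is at least
$$\frac{p}{2r^2}-o(1)\ \ge\ \frac3r\,(7\sqrt r)^{-r}-o(1)\ >\ (10\sqrt r)^{-r},$$
since $(10/7)^r\ge1+3r/7>r/3$. This contradicts the choice of $G$ and proves Theorem 1. ∎

## 3. Proof of Lemma 2

We begin with a weighted form of the stability theorem for fractional clique factors (compare [1, Theorem 7.1]). The idea of combining duality with a greedy choice along a vertex order is taken from [6]. For a function $x$ on the vertices, write $x(Y)=\sum_{v\in Y}x(v)$.

**Lemma 3.** *Let $q\ge2$ and $0<\eta\le q^{-2}$. Give the vertices of a graph positive weights $x(v)$ with total $q$. Suppose that $x(\overline N(v))\le1+\eta$ for every vertex $v$, and that $x(I)\le1-2q\eta$ for every independent set $I$. Then there is a random $q$-clique $K$ with $\Pr(v\in K)=x(v)$ for all $v$.*

*Proof.* By the separating hyperplane theorem, it suffices to find, for each real function $w$ on the vertices, a $q$-clique $Q$ with $w(Q)\ge\sum_v w(v)x(v)$. Order the vertices by decreasing $w$. By partial summation, it suffices to find a random $q$-clique $Q$ such that
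$$\mathbb E|Q\cap P|\ge x(P)\quad\text{for every non-empty initial segment }P.\tag{2}$$

Build a $q$-clique $Q_0$ by repeatedly adding the earliest vertex adjacent to all those already chosen. For $1\le i<q$, build $Q_i$ in the same way, except that its $i$th and $(i+1)$st vertices are added together. For these, choose an edge in the current common neighbourhood whose later end is as early as possible. All these choices are possible: any $q-1$ vertices have a common neighbour, and the common neighbourhood of any $q-2$ vertices has weight greater than $1$, so it contains an edge.

Let $Q$ equal each of $Q_1,\dots,Q_{q-1}$ with probability $q\eta$, and $Q_0$ otherwise.

Given $P$, choose $j\in\{1,\dots,q\}$ with $(j-1)(1+\eta)<x(P)\le j(1+\eta)$. Within $P$, any set of at most $j-1$ vertices has a common neighbour, and any set of at most $j-2$ vertices has an edge in its common neighbourhood. Hence $|Q_i\cap P|\ge j$ for all $i\ne j$. This proves (2) if $j=q$.

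If $j<q$, then also $|Q_j\cap P|\ge j-1$, so $\mathbb E|Q\cap P|\ge j-q\eta$. We may therefore assume that $x(P)>j-q\eta$. The common neighbourhood in $P$ of any $j-1$ vertices now has weight greater than
$$j-q\eta-(j-1)(1+\eta)\ge1-2q\eta,$$
so it contains an edge. Thus $|Q_j\cap P|\ge j+1$, and $\mathbb E|Q\cap P|\ge j+q\eta\ge x(P)$. ∎

**Proof of Lemma 2 for $q=2$.** Suppose that the conclusion fails, and take $T$ from the Tutte–Berge theorem. Let $\delta\ge m-o(m)$ be the minimum degree of $F$. Choosing one vertex from each component of $F-T$ gives an independent set, so $|T|+3<(1-\gamma)m\le\delta$. Each component has at least $\delta+1-|T|$ vertices. Hence
$$2m+1\ge(|T|+3)(\delta+1-|T|)\ge3(\delta+1),$$
a contradiction. ∎

**Proof of Lemma 2 for $q\ge3$.** We use the absorbing method of Rödl, Ruciński and Szemerédi [7], with vertex exchanges counted as in [4].

Let $D$ be a set of at most $q-1$ vertices and let $v$ be a vertex. Say that a $q$-clique $K$ *serves* $(D,v)$ if some $u\in K$ is adjacent to all of $D$, and $v$ is adjacent to all of $K\setminus\{u\}$.

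Every pair $(D,v)$ is served by $\Omega(m^q)$ cliques. Indeed, any $q-1$ vertices have at least $m-o(m)$ common neighbours. So we can choose $u$, and then $q-3$ vertices each adjacent to $u$, $v$ and its predecessors, with at least $m-o(m)$ choices each time. The common neighbourhood of $u$, $v$ and these $q-3$ vertices spans at least $\gamma m^2$ edges, and each such edge completes $K$.

*A random clique with uniform marginals.* Fix a small $\theta=\theta(q,\gamma)>0$, and give every $q$-clique mass $\theta(qm)^{-q}$. Let $\mu\le\theta$ be the total mass, and let $\ell(v)<1/m$ be the mass of the cliques containing $v$. The weights
$$x(v)=\frac{1/m-\ell(v)}{1-\mu}$$
are positive, sum to $q$, and are at most $1/((1-\theta)m)$. Independent sets have fewer than $(1-\gamma)m$ vertices. So for small enough $\theta$, Lemma 3 applies with $\eta=\gamma/q^2$.

Add $1-\mu$ times the resulting distribution to the initial masses. This gives a random $q$-clique $K$ with $\Pr(v\in K)=1/m$ for every $v$. Because of the initial masses, $K$ serves each pair $(D,v)$ with probability at least $2\kappa$, for some constant $\kappa=\kappa(q,\gamma)>0$.

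*The reserve.* Put $\rho=\kappa/(4q^4)$, and take $\lfloor\rho m\rfloor$ independent samples of $K$. By Hoeffding's inequality and a union bound, the following hold with probability $1-o(1)$:

- every pair $(D,v)$ is served by at least $\kappa\rho m=4q^4\rho^2m$ samples;
- for every $v$, the samples contain at least $\rho|\overline N(v)|-o(m)$ non-neighbours of $v$, counted with multiplicity.

Two samples intersect with probability at most $q/m$. By Markov's inequality, with probability at least $1/2$, at most $2q\rho^2m$ samples meet another sample. Fix an outcome with all three properties, and discard the samples that meet another. The remaining cliques are disjoint, and we call them the *reserve*. Every pair $(D,v)$ is served by more than $3q^4\rho^2m$ reserve cliques.

*Covering almost everything.* Let $F'$ be obtained from $F$ by deleting the vertices of the reserve, and put $k=\lfloor(1-\rho+3q^2\rho^2)m\rfloor$. Every vertex has at most
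$$(1-\rho)m+2q^2\rho^2m+o(m)\le k$$
non-neighbours in $F'$, and $q(1-\rho)m\le|V(F')|\le qk$.

By the Hajnal–Szemerédi theorem, $V(F')$ can be partitioned into $k$ cliques of size at most $q$. At most $qk-|V(F')|\le3q^3\rho^2m$ of them have size less than $q$. The others, together with the reserve, are disjoint $q$-cliques that leave at most $3q^4\rho^2m$ vertices of $F$ uncovered.

*Absorbing.* Start with $D=\emptyset$, and treat these leftover vertices $v$ one at a time. Choose an unused reserve clique $K$ that serves $(D,v)$. Replace its vertex $u$ by $v$, and add $u$ to $D$. Both $K$ and $D$ remain cliques. Whenever $|D|=q$, add $D$ to the family of $q$-cliques and reset $D$ to $\emptyset$.

Each step uses one reserve clique, so a suitable clique is always available. At the end only the vertices of $D$ are uncovered. Since $|D|<q$ and $q$ divides $|V(F)|$, the set $D$ is empty. ∎

## 4. The order of the constant

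**Proposition 4.** *For every $r\ge2$ and infinitely many $n$, there is an $((r-1)n+1)$-regular graph on $rn$ vertices in which fewer than $(2/\sqrt r)^r\,2^{rn}$ subsets induce a graph with a $K_r$-factor.*

*Proof.* Let $y$ be a large integer and put $n=(r-1)y^2+2y$, so that
$$r(n-y)(y-1)=ry(n-1-ry).$$
Take the complete $(r+1)$-partite graph with parts $I_1,\dots,I_r$ of size $n-y$ and a part $C$ of size $ry$. For each vertex outside $C$ in turn, delete its edges to the next $y-1$ vertices of $C$ in a fixed cyclic order. By the identity above, each vertex of $C$ loses $n-1-ry$ edges. Every vertex now has exactly $n-1$ non-neighbours.

If $S$ induces a graph with a $K_r$-factor, then $|I_i\cap S|\le|S|/r$ for all $i$. Extend the sets $I_i$ to a partition into $n$-sets $U_i$, and define $W$ as in Step 4. With probability $1-o(1)$,
$$|I_i\cap S|-|S|/r=(W_i\sqrt n-y)/2+o(\sqrt n).$$
Since $y/\sqrt n\to(r-1)^{-1/2}$, the proportion of such sets $S$ is at most $o(1)$ plus the Gaussian measure of $\Delta(a)$, where $a_i=(r-1)^{-1/2}$ for all $i$. This measure is at most
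$$\frac{\sqrt r\,\bigl(r/\sqrt{r-1}\bigr)^{r-1}}{(2\pi)^{(r-1)/2}\,(r-1)!}\ \le\ \sqrt{er}\,\Bigl(\frac{e}{\sqrt{2\pi r}}\Bigr)^r\ <\ \Bigl(\frac2{\sqrt r}\Bigr)^r,$$
where we used $r!\ge\sqrt{2\pi r}\,(r/e)^r$ and $(r/(r-1))^{r-1}\le e$. ∎

Thus the best constant for large $n$ lies between $(10\sqrt r)^{-r}$ and $(\sqrt r/2)^{-r}$.
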